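\documentclass[preprint,3p,number,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\buf}{buf}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mr}{\mathit{mrk}}
\newcommand{\LDTR}{\textup{LDT}$^{\textup{R}}$}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\seq}[3]{#1_{#2},\dotsc,#1_{#3}}

\title{Multiple Context-Free Tree Grammars: \\ Lexicalization in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the lexicalization theorem of Engelfriet, Maletti,
and Maneth. By that theorem, finite ambiguity is decidable for multiple
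context-free tree grammars, and a finitely ambiguous grammar has a lexicalized
counterpart that generates the same trees. The width grows by at most~1 and
the multiplicity by at most the largest rank of a lexical symbol. The
derivation trees of the two grammars are translated into each other by linear
deterministic top-down tree transducers with regular look-ahead. The new proof
needs no normal forms. It consists of one pumping argument and one bottom-up
construction, which holds back at most one lexical symbol at a time.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

\section{Introduction}

A multiple context-free tree grammar (MCFTG) rewrites several linked
nonterminals of a tree at once, each by a linear and nondeleting rule. The
formalism was suggested in~\cite{kan10} and studied in depth by Engelfriet,
Maletti, and Maneth~\cite{emm18}. Suppose that a set~$\Delta$ of terminals is
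designated as lexical. A grammar is \emph{lexicalized} if a lexical symbol
occurs in each of its rules, where initial rules without nonterminals are
exempt. It is \emph{finitely ambiguous} if it generates only finitely many
trees for each string of lexical symbols~\cite{sch90}. Only a finitely
ambiguous grammar can be lexicalized without changing its tree language. For
tree adjoining grammars this condition is not sufficient~\cite{kuhsat12},
whereas it is sufficient for simple context-free tree grammars with lexical
symbols of rank~0~\cite{maleng12}.

The main theorem of~\cite[Section~5]{emm18}, announced for lexical symbols of
rank~0 in~\cite{engmal17}, settles the question for MCFTGs and
arbitrary~$\Delta$. Finite ambiguity is decidable, and if it holds, then the
grammar can be lexicalized. The maximal rank of the nonterminals grows by at
most~1, and the number of linked nonterminals by at most the maximal rank
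in~$\Delta$. In addition, the two grammars are \emph{\LDTR-equivalent}; i.e.,
their derivation trees are translated into each other by linear deterministic
top-down tree transducers with regular look-ahead.

The proof in~\cite{emm18}, which is the only one known to us, first establishes
a Growing Normal Form in five rounds of rule removal. These remove the rules
without terminals that have no link, then those that have one link, then the
same two kinds of rules without lexical symbols, and finally the rules with no
link and exactly one lexical symbol. After the terminals have been relabeled, a
last construction with four kinds of new rules carries lexical symbols from
selected source nodes of a derivation tree to selected target nodes. The stages
are joined by the closure of the transductions under composition.

In this paper we prove the whole theorem (Theorem~\ref{thm:main}) with a single
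construction. We evaluate a derivation tree bottom-up and hold back a small
part of its value, called the \emph{buffer}, in a finite state. A buffer
contains at most one lexical symbol. At each node, the buffers of the children
are substituted into the rule at that node.
\begin{itemize}
\item If the result has at most one lexical symbol, then it is the new buffer,
  and no rule is produced.
\item Otherwise, one lexical symbol is cut out and forms the new buffer. The
  rest still has a lexical symbol, and it becomes a rule of the new grammar.
\end{itemize}
At the root nothing is held back. Finite ambiguity is needed only to show that
there are finitely many buffers. This follows from a pumping argument, which
also yields the decision procedure.

Several ingredients are borrowed. Cutting a forest at a lexical symbol, and
recording the cut in a skeleton, is taken from~\cite{emm18}, which
extends~\cite{maleng12}; the two numerical bounds come from this operation.
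That every nonterminal hands one terminal to its parent is the idea behind the
Operator Normal Form of context-free grammars~\cite{grahar72,aubebo97}, which
also served as the model in~\cite{emm18}. Delayed output is kept in a finite
state in the determinization of string transducers~\cite{cho77}, and our
pumping argument is a variant of the classical finiteness
test~\cite{barpersha61}. What is new is that the buffer does the work of the
transport and of all five rule removals at the same time. Lexicalization has
also been proved for second-order abstract categorial grammars~\cite{kanyos05}
and for hyperedge replacement grammars~\cite{psh20}. There all constants or
terminal edges are lexical, and the resulting grammar need not be an MCFTG, so
these results do not yield the theorem.

The paper is organized as follows. Sections~\ref{sec:prelim}
and~\ref{sec:mcftg} recall the definitions of~\cite{emm18}.
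Section~\ref{sec:amb} contains the pumping argument, and Section~\ref{sec:lex}
the construction and the theorem. Without proof we use only two elementary
properties of substitution and the decidability of emptiness for finite tree
automata.

\section{Preliminaries}
\label{sec:prelim}
\noindent
We write $[n]$ for $\{1,\dotsc,n\}$. Alphabets are finite and ranked. The rank
of a symbol~$\omega$ is $\rk(\omega)$, and $\mr_\Omega$ is the largest rank in
the alphabet~$\Omega$, with $\mr_\emptyset=0$. The rank of a sequence is the
sequence of the ranks of its elements. For finite tree automata, regular tree
languages, and tree homomorphisms we refer to~\cite{gecste84}.

\subsection{Forests and substitution}
\noindent
A \emph{pattern} of rank~$k$ over~$\Omega$ is a tree over~$\Omega$ and the
nullary variables $\seq x1k$ in which each of these variables occurs exactly
once. Variables do not count as symbols. In this paper a \emph{forest} is a
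nonempty sequence of patterns.

Let $A=(\seq A1n)$ be a repetition-free sequence of symbols, and let
$s=(\seq s1n)$ be a forest of the same rank. For a forest~$t$, the forest
$t[A\gets s]$ is the image of~$t$ under the tree homomorphism that sends
each~$A_i$ to~$s_i$ and leaves the other symbols unchanged. Thus, a node
labeled~$A_i$ is replaced by~$s_i$, whose variables stand for the subtrees of
that node. The rank of~$t$ is preserved. For disjoint sequences~$B_i$, the
simultaneous substitution $[B_i\gets t_i\mid i\in I]$ is the substitution for
their concatenation. We abbreviate substitutions by~$[g]$, and we use the
following standard facts.
\begin{description}
\item[(S1)] If each symbol of~$A$ occurs exactly once in~$t$, then the symbol
  occurrences of $t[A\gets s]$ are those of~$s$ together with those of~$t$ that
  are not in~$A$.
\item[(S2)] If $[g]$ replaces no symbol of~$t$ outside~$A$, then
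  $t[A\gets s][g]=t\bigl[A\gets s[g]\bigr]$.
\end{description}
The first holds because patterns neither copy nor delete their arguments. The
second is the usual rule for composing two tree homomorphisms.

\subsection{Tree transducers}
\noindent
A \emph{linear deterministic top-down tree transducer with regular
look-ahead}~\cite{eng77} (in short, \LDTR-transducer) $M$ has finitely many
states, one of them initial, and finitely many rules
\[ \langle p,\,\omega(y_1\colon L_1,\dotsc,y_k\colon L_k)\rangle\to\zeta
   \enspace. \]
Here $p$~is a state, $\omega$~is an input symbol of rank~$k$, the~$L_i$ are
regular tree languages, and $\zeta$~is a tree over the output alphabet that may
have leaves $\langle p',y_i\rangle$ with a state~$p'$. Each~$y_i$ occurs at most
once in~$\zeta$, and distinct rules for the same $p$~and~$\omega$ have disjoint
languages for some~$i$. If $d_i\in L_i$ for all $i\in[k]$, then the translation
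$M_p(\omega(\seq d1k))$ is~$\zeta$ with each $\langle p',y_i\rangle$ replaced
by~$M_{p'}(d_i)$. It is undefined if no rule applies or a required translation
is undefined. We write $M(d)$ for the translation in the initial state.

\section{Multiple context-free tree grammars}
\label{sec:mcftg}

\begin{definition}
\label{def:mcftg}
An \emph{MCFTG} is a system $G=(N,\N,\Sigma,S,R)$ with the following components.
\begin{itemize}
\item $N$ and $\Sigma$ are disjoint alphabets of \emph{nonterminals} and
  \emph{terminals}.
\item $\N$ is a set of nonempty repetition-free sequences over~$N$, the
  \emph{big nonterminals}, no two of which have the same set of elements.
\item $S\in\N$ consists of one nonterminal of rank~0.
\item $R$ is a finite set of \emph{rules} $A\to(u,\LL)$, where $A\in\N$, the
  right-hand side~$u$ is a forest over $N\cup\Sigma$ of rank~$\rk(A)$, and
  $\LL=\{\seq B1k\}\subseteq\N$ is an ordered set of pairwise disjoint
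  \emph{links}. Every nonterminal of a link occurs exactly once in~$u$, and no
  other nonterminal occurs in~$u$.
\end{itemize}
The \emph{width}~$\theta(G)$ is~$\mr_N$, the \emph{multiplicity}~$\mu(G)$ is the
largest length of a big nonterminal, and the \emph{rule-width}~$\lambda(G)$ is
the largest number of links of a rule (0~if there is no rule).\footnote{In
\cite{emm18} it is also assumed that $\mr_\Sigma\geq1$ and that $S$~occurs in no
right-hand side. We need neither assumption. Our construction keeps~$\Sigma$,
and its result satisfies the second one.}
\end{definition}

For a rule $\rho=A\to(u,\{\seq B1k\})$ and forests~$t_i$ of rank~$\rk(B_i)$, let
$\rho[\seq t1k]=u[B_i\gets t_i\mid i\in[k]]$. By~(S2),
\begin{equation}
\label{eq:comm}
\rho[\seq t1k][g]=\rho\bigl[t_1[g],\dotsc,t_k[g]\bigr]
\qquad\text{if $[g]$ replaces no symbol of~$\Sigma$.}
\end{equation}

We view $\rho$ as a symbol of rank~$k$. If $d_i$~is a derivation tree of
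type~$B_i$ for every $i\in[k]$, then $d=\rho(\seq d1k)$ is a \emph{derivation
tree} of \emph{type}~$A$ with \emph{value}
$\val(d)=\rho[\val(d_1),\dotsc,\val(d_k)]$. By~(S1), the terminal occurrences
of~$\val(d)$ are those of the right-hand sides of the rules in~$d$, taken
together. The set of values of the derivation trees of type~$A$ is $L(G,A)$, and
$L(G)=L(G,S)$. We call~$G$ \emph{trim} if each of its rules occurs in a
derivation tree of type~$S$.

\begin{definition}
Two MCFTGs $G$~and~$G'$ over~$\Sigma$, with initial nonterminals $S$~and~$S'$,
are \emph{\LDTR-equivalent} if there are \LDTR-transducers $M$~and~$M'$ such
that $M$ translates every derivation tree of~$G$ of type~$S$ into one of~$G'$ of
type~$S'$ with the same value, and $M'$ does the same in the opposite direction.
\end{definition}

In particular, $L(G)=L(G')$ for such grammars.

\section{Finite ambiguity}
\label{sec:amb}
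\noindent
From now on $G=(N,\N,\Sigma,S,R)$ is an MCFTG and $\Delta\subseteq\Sigma$ is the
set of \emph{lexical} symbols. The \emph{weight}~$\wt t$ of a forest~$t$ is the
number of occurrences of lexical symbols in~$t$.

\begin{definition}
The grammar~$G$ has \emph{finite $\Delta$-ambiguity} if $L(G)$ contains only
finitely many trees of each weight.\footnote{Since $\Delta$ is finite, this is
the same as having finitely many trees for each string of lexical symbols.} It
is \emph{$\Delta$-lexicalized} if $\wt u\geq1$ for every rule $A\to(u,\LL)$,
except possibly those with $A=S$ and $\LL=\emptyset$.
\end{definition}

A \emph{context}~$c$ is a derivation tree in which one subtree has been replaced
by a hole of the same type, and $c(d)$ is the result of filling the hole with a
derivation tree~$d$ of that type. A \emph{loop} is a context whose root and hole
have the same type. A loop is \emph{bad} if its rules contain at least one
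terminal but no lexical symbol.

\begin{lemma}
\label{lem:loop}
\leavevmode
\begin{enumerate}
\item[\upshape(1)] It is decidable whether $G$ has a bad loop.
\item[\upshape(2)] If $G$ is trim and has a bad loop, then it does not have
  finite $\Delta$-ambiguity.
\item[\upshape(3)] If $G$ has no bad loop, then
  $\{t\in L(G,A)\mid\wt t\leq n\}$ is finite and can be computed, for all
  $A\in\N$ and $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each type, a finite tree automaton can check that its input is a bad
loop of that type. Test these automata for emptiness.

(2) Let $c$ be a bad loop of type~$A$. Since $G$ is trim, there is a derivation
tree $c_0(d)$ of type~$S$ in which $d$ has type~$A$. The values of $c_0(d)$,
$c_0(c(d))$, $c_0(c(c(d)))$, \dots\ have the same weight and an increasing
number of terminals.

(3) Consider a derivation tree of type~$A$ whose value~$t$ has weight at
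most~$n$. Suppose that the subtrees at a node and at one of its proper
descendants have the same type and values of the same weight. The loop between
these nodes contains no lexical symbol and hence, not being bad, no terminal.
Removing it may change the value, but it changes neither the weight nor the
number of terminals. When no such removal is possible any more, every path has
at most $(n+1)\cdot\lvert\N\rvert$ nodes, and there are only finitely many such
derivation trees. So the number of terminals of~$t$ is bounded, which leaves
finitely many forests of rank~$\rk(A)$.

To compute the sets for all~$A$ simultaneously, start with empty sets and apply
the rules repeatedly, discarding all results of weight greater than~$n$. Nothing
needed is discarded, because $\wt{t_i}\leq\wt{\rho[\seq t1k]}$. The iteration
stops because the sets are finite.
\end{proof}

\section{Lexicalization}
\label{sec:lex}
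\noindent
We first describe how a lexical symbol is cut out of a forest. Choose a big
nonterminal $A=(\seq A1n)$, an index $\ell\in[n]$, a lexical symbol~$\delta$ of
rank~$m$, and a partition $(\seq V0m)$ of $\{\seq x1{\rk(A_\ell)}\}$ into
possibly empty sets. For each such choice we take a sequence $C=(\seq Z1{n+m})$
of new symbols and call~$A$ the \emph{type} of~$C$. The \emph{skeleton}~$K_C$ is
the forest of rank~$\rk(A)$ whose $\ell$-th pattern is
\[ Z_\ell\bigl(V_0,\,\delta(Z_{n+1}(V_1),\dotsc,Z_{n+m}(V_m))\bigr) \]
and whose $i$-th pattern, for $i\neq\ell$, is $Z_i(\seq x1{\rk(A_i)})$. Here
each~$V_i$ stands for the list of its variables in increasing order, and the new
symbols have the ranks that these terms require. Let $\C$ be the finite set of
all these sequences~$C$. Their length is at most $\mu(G)+\mr_\Delta$, and their
symbols have rank at most $\theta(G)+1$.

\begin{lemma}
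\label{lem:cut}
Let $A\in\N$, and let $w$ be a forest of rank~$\rk(A)$ with $\wt w\geq1$. There
are $C\in\C$ of type~$A$ and a forest~$v$ such that $w=K_C[C\gets v]$ and $v$
has the same symbol occurrences as~$w$, except for one lexical symbol.
\end{lemma}

\begin{proof}
Let $w=(\seq w1n)$, and pick a subtree $\delta(\seq s1m)$ of some~$w_\ell$ with
$\delta\in\Delta$. Let $V_i$ be the set of variables of~$s_i$ for $i\in[m]$, and
let $V_0$ consist of the other variables of~$w_\ell$. This determines~$C$.
Let $v_\ell$ be~$w_\ell$ with the chosen subtree replaced by the variable
$x_{\rk(w_\ell)+1}$, let $v_{n+i}=s_i$ for $i\in[m]$, and let $v_i=w_i$ for
$i\in[n]\setminus\{\ell\}$. Renumber the variables of each of these trees as
$x_1,x_2,\dotsc$, keeping the order of their indices. Then $v=(\seq v1{n+m})$ is
as required.
\end{proof}

For instance, cutting $w=(\sigma(\delta(x_2,a),x_1),\,b)$ at~$\delta$ gives
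$K_C=(Z_1(x_1,\delta(Z_3(x_2),Z_4)),\,Z_2)$ and
$v=(\sigma(x_2,x_1),\,b,\,x_1,\,a)$.

Now let $G^+$ be~$G$ with the additional rule $A\to(K_C,\emptyset)$ for every
$C\in\C$, where $A$ is the type of~$C$. In~$G^+$ the new symbols are non-lexical
terminals. The \emph{buffers} of type~$A$ are the elements of
\[ Q_A=\{q\in L(G^+,A)\mid\wt q\leq1\}\enspace. \]
Every skeleton has weight~1. Hence a derivation tree of a buffer contains at
most one additional rule, and there are two kinds of buffers. A \emph{closed}
buffer is a forest over~$\Sigma$. An \emph{open} buffer has weight~1 and
contains, besides symbols of~$\Sigma$, the symbols of exactly one $C\in\C$, each
once. We call this~$C$ its \emph{link}; it need not have the same type as the
buffer.

\begin{lemma}
\label{lem:main}
If $G$ has no bad loop, then a $\Delta$-lexicalized MCFTG~$G'$ can be
constructed that is \LDTR-equivalent to~$G$ and satisfies
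$\theta(G')\leq\theta(G)+1$ and $\mu(G')\leq\mu(G)+\mr_\Delta$.
\end{lemma}

\begin{proof}
The additional rules of~$G^+$ contain a lexical symbol, so $G^+$ has no bad loop
either. By Lemma~\ref{lem:loop}(3), the sets~$Q_A$ are finite and can be
computed.

\paragraph{Construction}
Since a nonterminal may occur only once in a right-hand side, we need copies.
Let $\lambda=\lambda(G)$. For $C\in\C$ and $j\in[\lambda]$, let $C^j$ be a copy
of~$C$ made of new symbols. The big nonterminals of~$G'$ are these copies and a
new initial nonterminal~$S'$, which gives the bounds on $\theta(G')$
and~$\mu(G')$. For a buffer~$q$, let $q^j$ be~$q$ with its link~$C$, if it has
one, renamed into~$C^j$.

A \emph{step} is a tuple $\tau=(\rho,\seq q1k)$, where
$\rho=A\to(u,\{\seq B1k\})$ is a rule of~$G$ and $q_i\in Q_{B_i}$ for every
$i\in[k]$. Whenever we consider a step, we use this notation, we let
$I=\{\seq i1r\}$ with $i_1<\dotsb<i_r$ be the set of all~$i$ such that $q_i$ is
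open, and we let $C_i$ be the link of~$q_i$ for $i\in I$. Define
\[ w_\tau=\rho[q_1^1,\dotsc,q_k^k]
   \qquad\text{and}\qquad
   \LL_\tau=\{C_i^i\mid i\in I\}\enspace, \]
where $\LL_\tau$ is ordered by~$i$. Each step has a \emph{result}
$\res(\tau)\in Q_A$, as follows.
\begin{itemize}
\item If $\wt{w_\tau}\leq1$, then $\tau$ is \emph{light}, and
  $\res(\tau)=\rho[\seq q1k]$.
\item If $\wt{w_\tau}\geq2$, then $\tau$ is \emph{heavy}. We fix a decomposition
  $w_\tau=K_C[C\gets v_\tau]$ as in Lemma~\ref{lem:cut}, with $C$ of type~$A$,
  and let $\res(\tau)=K_C$.
\end{itemize}
The rules of~$G'$ are
\begin{alignat*}{2}
\tau^0&=S'\to(w_\tau,\LL_\tau)
  &\qquad&\text{for every step~$\tau$ with $A=S$, and}\\
\tau^j&=C^j\to(v_\tau,\LL_\tau)
  &&\text{for every heavy step~$\tau$ with result~$K_C$ and every
    $j\in[\lambda]$.}
\end{alignat*}
By~(S1) and Lemma~\ref{lem:cut}, the nonterminals in $w_\tau$ and in~$v_\tau$
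are those of~$\LL_\tau$, each occurring once. So $G'$ is an MCFTG. It is
$\Delta$-lexicalized: for a heavy step we have $\wt{v_\tau}=\wt{w_\tau}-1\geq1$,
and if $\wt{w_\tau}=0$, then all~$q_i$ are closed and $\LL_\tau=\emptyset$.

\paragraph{Values}
Both translations rest on the following computation. Let $\tau$ be a step, and
for $i\in I$ let $d'_i$ be a derivation tree of~$G'$ of type~$C_i^i$. Suppose
that $\seq d1k$ are derivation trees of~$G$ of types $\seq B1k$ such that
\begin{equation}
\label{eq:hyp}
\val(d_i)=q_i[C_i\gets\val(d'_i)]\ \text{ for $i\in I$}
\qquad\text{and}\qquad
\val(d_i)=q_i\ \text{ for $i\notin I$.}
\end{equation}
Let $d=\rho(\seq d1k)$, and let $d'=\tau^j(\seq{d'}{i_1}{i_r})$ for some~$j$
such that the rule~$\tau^j$ exists. Then
\begin{equation}
\label{eq:key}
\val(d)=
\begin{cases}
\val(d') & \text{if $j=0$,}\\
K_C[C\gets\val(d')] & \text{if $j\geq1$ and $\res(\tau)=K_C$.}
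\end{cases}
\end{equation}
To see this, let $[g]=[C_i^i\gets\val(d'_i)\mid i\in I]$. By~\eqref{eq:hyp} we
have $\val(d_i)=q_i^i[g]$ for all $i\in[k]$, so $\val(d)=w_\tau[g]$
by~\eqref{eq:comm}. For $j=0$ this is~$\val(d')$. For $j\geq1$ it equals
$K_C[C\gets v_\tau[g]]$ by~(S2), and $v_\tau[g]=\val(d')$.

\paragraph{From $G$ to $G'$}
For a derivation tree $d=\rho(\seq d1k)$ of~$G$, define its step to be
$\tau=(\rho,\buf(d_1),\dotsc,\buf(d_k))$ and its buffer to be
$\buf(d)=\res(\tau)$. A finite tree automaton can compute types and buffers
bottom-up, so the set~$L_{A,q}$ of derivation trees of type~$A$ with buffer~$q$
is regular. The transducer~$M$ has the states $0,\dotsc,\lambda$, of which $0$
is initial. For each step~$\tau$ and state~$j$ it has the rule
\[ \langle j,\,\rho(y_1\colon L_{B_1,q_1},\dotsc,y_k\colon L_{B_k,q_k})\rangle
   \to
   \begin{cases}
   \tau^j(\langle i_1,y_{i_1}\rangle,\dotsc,\langle i_r,y_{i_r}\rangle)
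     & \text{if $\tau^j$ exists,}\\
   \langle j,y_i\rangle
     & \text{if $j\geq1$, $\tau$ is light, and $I=\{i\}$,}
   \end{cases} \]
and no rule if neither case applies. The cases exclude each other, and the
look-ahead determines~$\tau$. Thus $M$ is deterministic, and it is clearly
linear.

\smallskip
\emph{Claim 1.} Let $q=\buf(d)$. If $q$ is closed, then $\val(d)=q$. If $q$ is
open with link~$C$, then, for every $j\in[\lambda]$, the tree $M_j(d)$ is a
derivation tree of type~$C^j$ and $\val(d)=q[C\gets\val(M_j(d))]$.

\smallskip
We use induction on $d=\rho(\seq d1k)$. Let $\tau$ be its step. By the induction
hypothesis, \eqref{eq:hyp}~holds with $d'_i=M_i(d_i)$. If $\tau$ is heavy, then
the claim is~\eqref{eq:key}. If $\tau$ is light, then $q=\rho[\seq q1k]$ and
$\lvert I\rvert\leq1$, because open buffers have weight~1. For $I=\emptyset$,
the buffer~$q$ is closed and equals~$\val(d)$. For $I=\{i\}$, it is open with
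link~$C_i$, and $M_j(d)=M_j(d_i)$. The induction hypothesis for~$d_i$ and
state~$j$, together with~\eqref{eq:comm}, shows that this tree has type~$C_i^j$
and that $\val(d)=q[C_i\gets\val(M_j(d_i))]$. This proves Claim~1.

If $d$ has type~$S$, then $\tau^0$ exists. By Claim~1 for the~$d_i$ and
by~\eqref{eq:key}, the tree $M(d)$ is a derivation tree of type~$S'$ with
value~$\val(d)$.

\paragraph{From $G'$ to $G$}
For all $B\in\N$ and $q\in Q_B$, fix a derivation tree~$e_{B,q}$ of~$G^+$ with
type~$B$ and value~$q$; one can be found by enumeration. If $q$ is closed, then
$e_{B,q}$ is a derivation tree of~$G$. If $q$ is open with link~$C$, then
$e_{B,q}$ contains exactly one additional rule, at a leaf and with right-hand
side~$K_C$. We regard that leaf as a hole, which makes $e_{B,q}$ a context
of~$G$. Applying~\eqref{eq:comm} along the path to the hole, we obtain for every
derivation tree~$d$ of~$G$ that has the type of~$C$:
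\begin{equation}
\label{eq:ctx}
\text{if}\quad\val(d)=K_C[C\gets s],\quad\text{then}\quad
\val(e_{B,q}(d))=q[C\gets s]\enspace.
\end{equation}
For each rule of~$G'$, fix one way of writing it as~$\tau^j$, and define
\[ M'\bigl(\tau^j(\seq{d'}{i_1}{i_r})\bigr)=\rho(\seq d1k)\enspace,
   \qquad\text{where}\qquad
   d_i=
   \begin{cases}
   e_{B_i,q_i}(M'(d'_i)) & \text{if $i\in I$,}\\
   e_{B_i,q_i} & \text{if $i\notin I$.}
   \end{cases} \]
This is a linear tree homomorphism, so it is realized by an \LDTR-transducer
with one state and trivial look-ahead.

\smallskip
\emph{Claim 2.} If $d'$ is a derivation tree of~$G'$ of type~$C^j$, then
$M'(d')$ is a derivation tree of~$G$ that has the type of~$C$ and the value
$K_C[C\gets\val(d')]$.

\smallskip
Indeed, the induction hypothesis for the~$d'_i$ and~\eqref{eq:ctx} show that
the~$d_i$ are derivation trees of types~$B_i$ that satisfy~\eqref{eq:hyp}. Now
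Claim~2 is~\eqref{eq:key}.

If $d'$ has type~$S'$, then Claim~2 and~\eqref{eq:ctx} give~\eqref{eq:hyp} in
the same way. By~\eqref{eq:key}, the tree $M'(d')$ is a derivation tree of
type~$S$ with value~$\val(d')$. Hence $G$~and~$G'$ are \LDTR-equivalent.
\end{proof}

\begin{example}
Let $\Delta=\{a\}$, and let $G$ have the following rules, written without their
links:
\[ S\to\sigma(A,B)\qquad B\to\sigma(A,B)\qquad A\to\gamma(B)\qquad
   B\to a\enspace. \]
The only skeleton of type~$B$ is~$C(a)$, with a new symbol~$C$ of rank~1.
Derivation trees of type~$B$ have the buffer $a$ or~$C(a)$, and those of
type~$A$ have the buffer $\gamma(a)$ or~$\gamma(C(a))$. All steps for the last
two rules are light, so these rules disappear. The steps for the second rule are
heavy, and we cut at the rightmost~$a$. For example, the buffers $\gamma(C(a))$
and~$C(a)$ give $w_\tau=\sigma(\gamma(C^1(a)),C^2(a))$ and
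$v_\tau=\sigma(\gamma(C^1(a)),C^2(x_1))$. The useful rules of~$G'$ are
\[ S'\to\sigma(t,a)\qquad S'\to\sigma(t,C^2(a))\qquad
   C^j(x_1)\to\sigma(t,x_1)\qquad C^j(x_1)\to\sigma(t,C^2(x_1)) \]
for $j\in[2]$ and $t\in\{\gamma(a),\gamma(C^1(a))\}$. \qed
\end{example}

The theorem of~\cite{emm18} now follows.

\begin{theorem}
\label{thm:main}
Given an MCFTG~$G$ and a set~$\Delta$ of lexical symbols, one can decide whether
$G$ has finite $\Delta$-ambiguity. If it has, then one can construct a
$\Delta$-lexicalized MCFTG~$G'$ that is \LDTR-equivalent to~$G$, with
$\theta(G')=\theta(G)+1$ and $\mu(G')=\mu(G)+\mr_\Delta$.
\end{theorem}

\begin{proof}
Delete the rules that occur in no derivation tree of type~$S$; each of them is
found by an emptiness test. This makes $G$ trim and changes neither the
derivation trees of type~$S$ nor $\theta(G)$ and~$\mu(G)$. By
Lemma~\ref{lem:loop}, the grammar now has finite $\Delta$-ambiguity if and only
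if it has no bad loop, and this is decidable. In that case Lemma~\ref{lem:main}
provides~$G'$, with inequalities in place of the two equalities. To reach
equality, add a big nonterminal without rules that consists of
$\mu(G)+\mr_\Delta$ new nonterminals of rank $\theta(G)+1$.
\end{proof}

If all lexical symbols have rank~0, then the multiplicity is unchanged. For
$\mu(G)=1$ this gives the lexicalization of simple context-free tree grammars
of~\cite{maleng12}.

\section{Conclusion}
\noindent
We have shown that an MCFTG can be lexicalized directly, without a detour through
the Growing Normal Form. The grammar~$G'$ of Lemma~\ref{lem:main} also satisfies
$\lambda(G')\leq\lambda(G)$, and its derivation trees are translated back by a
tree homomorphism. We have not addressed two questions raised in~\cite{emm18}:
whether the bounds on width and multiplicity are optimal, and whether parallel
MCFTGs can be lexicalized. In a parallel grammar a nonterminal may occur several
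times in a right-hand side, so the counting by~(S1), on which both
Lemma~\ref{lem:loop} and the two kinds of buffers depend, no longer applies.

\begin{thebibliography}{99}

\bibitem{aubebo97}
J.-M. Autebert, J.~Berstel, and L.~Boasson.
Context-free languages and pushdown automata.
In \emph{Handbook of Formal Languages}, volume~1, pages 111--174. Springer, 1997.

\bibitem{barpersha61}
Y.~Bar-Hillel, M.~Perles, and E.~Shamir.
On formal properties of simple phrase structure grammars.
\emph{Z. Phonetik Sprachwiss. Kommunikationsforsch.}, 14:143--172, 1961.

\bibitem{cho77}
C.~Choffrut.
Une caract\'erisation des fonctions s\'equentielles et des fonctions
sous-s\'equentielles en tant que relations rationnelles.
\emph{Theoret. Comput. Sci.}, 5:325--337, 1977.

\bibitem{eng77}
J.~Engelfriet.
Top-down tree transducers with regular look-ahead.
\emph{Math. Systems Theory}, 10:289--303, 1977.

\bibitem{engmal17}
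J.~Engelfriet and A.~Maletti.
Multiple context-free tree grammars and multi-component tree adjoining grammars.
In \emph{Proc. FCT 2017}, LNCS 10472, pages 217--229. Springer, 2017.

\bibitem{emm18}
J.~Engelfriet, A.~Maletti, and S.~Maneth.
Multiple context-free tree grammars: Lexicalization and characterization.
\emph{Theoret. Comput. Sci.}, 728:29--99, 2018.
Our references are to the version arXiv:1707.03457.

\bibitem{gecste84}
F.~G\'ecseg and M.~Steinby.
\emph{Tree Automata}.
Akad\'emiai Kiad\'o, Budapest, 1984. Also arXiv:1509.06233.

\bibitem{grahar72}
J.~N. Gray and M.~A. Harrison.
On the covering and reduction problems for context-free grammars.
\emph{J. ACM}, 19(4):675--698, 1972.

\bibitem{kan10}
M.~Kanazawa.
Second-order abstract categorial grammars as hyperedge replacement grammars.
\emph{J. Logic Lang. Inform.}, 19(2):137--161, 2010.

\bibitem{kanyos05}
M.~Kanazawa and R.~Yoshinaka.
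Lexicalization of second-order ACGs.
Technical Report NII-2005-012E, National Institute of Informatics, Tokyo, 2005.

\bibitem{kuhsat12}
M.~Kuhlmann and G.~Satta.
Tree-adjoining grammars are not closed under strong lexicalization.
\emph{Comput. Linguist.}, 38(3):617--629, 2012.

\bibitem{maleng12}
A.~Maletti and J.~Engelfriet.
Strong lexicalization of tree adjoining grammars.
In \emph{Proc. ACL 2012}, pages 506--515, 2012.

\bibitem{psh20}
T.~Pshenitsyn.
Weak Greibach normal form for hyperedge replacement grammars.
In \emph{Proc. GCM 2020}, EPTCS, 2020. arXiv:2012.01660.

\bibitem{sch90}
Y.~Schabes.
\emph{Mathematical and Computational Aspects of Lexicalized Grammars}.
PhD thesis, University of Pennsylvania, 1990.

\end{thebibliography}

\end{document}
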